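\documentclass[11pt,oneside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,booktabs,parskip}
\usepackage[margin=0.9in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{keylemma}{Key Lemma}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\newenvironment{proofc}{\begin{proof}[Proof of Claim]}{\end{proof}}
\newcommand{\NN}{\overline{N}}

\title{Wagon's bound for $2K_2$-free graphs can be halved}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wagon showed in 1980 that a $2K_2$-free graph with clique number $\omega$ can be colored with $\binom{\omega+1}{2}$ colors, and Gy\'arf\'as asked for the true order of growth. We prove that $\omega^2/4+O(\omega^{3/2}\log\omega)$ colors suffice. We also prove that $O(\omega^2\log\log n/\log\omega)$ colors suffice when the graph has $n$ vertices. Thus the chromatic number can be quadratic in $\omega$ only for graphs with at least $\exp(\omega^{\Omega(1)})$ vertices. The order of growth for unrestricted $n$ remains open.
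\end{abstract}

\section{Introduction}\label{sec:intro}

Graphs here are finite and have no loops or parallel edges. We write $\chi(G)$ and $\omega(G)$ for the \textit{chromatic number} and the \textit{clique number} of $G$. For $S\subseteq V(G)$, we abbreviate $\chi(G[S])$ and $\omega(G[S])$ to $\chi(S)$ and $\omega(S)$. A graph is \textit{$2K_2$-free} if no four of its vertices induce two disjoint edges.

The $2K_2$-free graphs were among the first imperfect classes for which $\chi$ was bounded by a function of $\omega$. Wagon~\cite{Wag80} gave a quadratic bound, and Gy\'arf\'as~\cite{Gya87} asked for the order of magnitude of the best possible one. The answer is superlinear. Indeed, the complement of a graph with no $C_4$ subgraph is $2K_2$-free and has no independent set of size four. Lower bounds for the Ramsey number $r(C_4,K_t)$, such as that of Bohman and Keevash~\cite{BK10}, therefore give examples with $\chi=\Omega(\omega^{3/2}/\log\omega)$.

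Upper bounds have moved slowly. Gaspers and Huang~\cite{GH19} showed that four colors are enough when $\omega=3$, and Gei{\ss}er~\cite{Gei22} lowered Wagon's bound by a term linear in $\omega$. We also recall a recent announcement of a bound with leading term $3\omega^2/8$, which we have not been able to consult. We know of no bound with a smaller leading term. Our first result is the following.

\begin{theorem}\label{thm:quarter}
Every $2K_2$-free graph $G$ with clique number $\omega\geq2$ satisfies
\[
\chi(G)\leq \frac{\omega^2}{4}+O\bigl(\omega^{3/2}\log\omega\bigr).
\]
\end{theorem}

Our second result is subquadratic unless the graph is very large compared with its cliques.

\begin{theorem}\label{thm:size}
Every $2K_2$-free graph $G$ with $n\geq16$ vertices and clique number $\omega\geq2$ satisfies
\[
\chi(G)=O\left(\omega^2\,\frac{\log\log n}{\log\omega}\right).
\]
\end{theorem}

All implied constants are absolute. These theorems do not settle Gy\'arf\'as's problem: the first bound is still quadratic, and the second is $o(\omega^2)$ only when $n\leq\exp(\omega^{o(1)})$. They do show that any construction with $\chi=\Omega(\omega^2)$ must be very different from the Ramsey constructions, which have $O(\omega^2)$ vertices.

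We use two earlier results. For completeness, both are derived in Section~\ref{sec:structure}, the second with the constant stated here.

\begin{theorem}\label{thm:known}
Let $G$ be a $2K_2$-free graph.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.6em]
\item\label{it:wagon} \textup{\cite{Wag80}} We have $\chi(G)\leq\binom{\omega(G)+1}{2}$.
\item\label{it:ghs} \textup{\cite{GHS02}} If $U\subseteq V(G)$ contains no independent set with more than $a$ vertices, then $U$ spans at most $3|U|^{3/2}a^{1/2}$ nonedges.
\end{enumerate}
\end{theorem}

Our approach resembles the method with which Echeverr\'ia and Henderschedt~\cite{EH26} proved that $(2K_2,K_4)$-free graphs are recolorable. They describe each vertex by its \emph{profile} on a core, enlarge the core, and eliminate profiles in rounds. Their core is built on a $5$-cycle, and their eliminations come from the absence of comparable vertices. Our core is a maximum clique $K$, as in Wagon's proof, and our eliminations come from the maximality of $K$. Wagon spends one color on each pair of vertices of $K$. We show that much less is needed for the vertices that miss only a few vertices of $K$.

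Let $\NN(v)$ be the set of vertices distinct from and nonadjacent to $v$. Let $V_d$ be the set of vertices outside $K$ with exactly $d$ nonneighbors in $K$, and define $V_{\leq d}$ and $V_{>d}$ accordingly. In the three key lemmas below, $G$ is $2K_2$-free with clique number $\omega\geq2$, and
\[
h=\lfloor2\log_2\omega\rfloor+1,\qquad r=\lceil\sqrt{\omega}\,\rceil .
\]
The first lemma limits how often we can pass from a set to the nonneighborhood of one of its vertices.

\begin{keylemma}\label{key:depth}
To every $S\subseteq V(G)$ with $\chi(S)\leq\omega$ one can assign a \emph{depth} $\rho(S)\in\{0,1,\dots,h\}$ so that the following hold.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.6em]
\item\label{it:mono} If $S'\subseteq S$, then $\rho(S')\leq\rho(S)$.
\item\label{it:zero} We have $\rho(S)=0$ if and only if $\omega(S)\leq h$.
\item\label{it:drop} If $\rho(S)>0$, then the vertices $b\in S$ with $\rho(S\cap\NN(b))=\rho(S)$ form an independent set.
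\end{enumerate}
\end{keylemma}

We use depth as a potential to color $V_2$. Wagon's argument spends $\binom{\omega}{2}$ colors on a set containing $V_2$.

\begin{keylemma}\label{key:two}
We have $\chi(V_2)\leq 15hr\omega+\binom{h+1}{2}\omega$.
\end{keylemma}

For larger profiles we prove a weaker statement, which gives one large color class at a time.

\begin{keylemma}\label{key:many}
Let $d\geq3$ and $f_d=576\,d^2\omega^{2-2/(d+1)}$. Every set $W\subseteq V_{\leq d}$ contains an independent set with at least $|W|/f_d$ vertices.
\end{keylemma}

The following table shows how these results fit together.

\begin{center}
\begin{tabular}{@{}llll@{}}
\toprule
used for & vertices & number of colors & source\\
\midrule
Theorem~\ref{thm:quarter} & $K\cup V_1$ & $\omega$ & Lemma~\ref{lem:basic}\\
 & $V_2$ & $O(\omega^{3/2}\log\omega)$ & Key Lemmas~\ref{key:depth} and~\ref{key:two}\\
 & $V_{>2}$ & $\omega^2/4$ & Corollary~\ref{cor:turan}\\
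\midrule
Theorem~\ref{thm:size} & $K$ & $\omega$ & \\
 & $V_{\leq d}$ & $f_d\ln n+1$ & Key Lemma~\ref{key:many}\\
 & $V_{>d}$ & $\omega^2/(2d)$ & Corollary~\ref{cor:turan}\\
\bottomrule
\end{tabular}
\end{center}

Section~\ref{sec:structure} collects the facts about profiles that we need, and Section~\ref{sec:depth} proves Key Lemma~\ref{key:depth}. Section~\ref{sec:technique} explains the elimination procedure informally, defines its terms, and gives an example. Key Lemmas~\ref{key:two} and~\ref{key:many} are proved in Section~\ref{sec:keys}, and the two theorems in Section~\ref{sec:main}.

\section{Coloring reductions and the structure of $2K_2$-free graphs}\label{sec:structure}

From now on, $G$ is a $2K_2$-free graph and $K$ is a maximum clique of $G$, of size $\omega$. The \emph{profile} of a vertex $v\notin K$ is
\[
M(v)=K\cap\NN(v).
\]
It is nonempty because $K$ is maximum. For $J\subseteq V(G)\setminus K$, let $M(J)=\bigcup_{v\in J}M(v)$. The next lemma is standard; its first two parts correspond to the two-vertex attachment rules in~\cite{EH26}.

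\begin{lemma}\label{lem:basic}
The following hold.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.6em]
\item\label{it:edge} For every edge $xy$, the set $\NN(x)\cap\NN(y)$ is independent.
\item\label{it:chain} If $X$ and $P$ are independent sets, then the sets $N(y)\cap X$ with $y\in P$ are totally ordered by inclusion.
\item\label{it:exchange} Every clique $J\subseteq V(G)\setminus K$ satisfies $|J|\leq|M(J)|$.
\item\label{it:same} Vertices with the same profile are nonadjacent, and $\chi(K\cup V_1)\leq\omega$.
\item\label{it:star} For every $i\in K$, we have $\chi(\NN(i))\leq\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
An edge inside $\NN(x)\cap\NN(y)$ would induce a $2K_2$ with $xy$, which gives~\ref{it:edge}. If $y,y'\in P$ and $x,x'\in X$ satisfy $x\in N(y)\setminus N(y')$ and $x'\in N(y')\setminus N(y)$, then $xy$ and $x'y'$ induce a $2K_2$. This gives~\ref{it:chain}. For~\ref{it:exchange}, note that $(K\setminus M(J))\cup J$ is a clique, so it has at most $\omega$ vertices.

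By~\ref{it:edge}, the vertices whose profile contains a given pair form an independent set. By~\ref{it:exchange}, so do the vertices with profile $\{i\}$, and these can share a color with $i$. This proves~\ref{it:same}. Finally, a vertex of $\NN(i)$ either has profile $\{i\}$ or has a profile containing one of the $\omega-1$ pairs $\{i,j\}$. This proves~\ref{it:star}.
\end{proof}

Large profiles are handled by the partition from Tur\'an's theorem.

\begin{corollary}\label{cor:turan}
For every integer $d\geq1$, we have $\chi(V_{>d})\leq\omega^2/(2d)$.
\end{corollary}

\begin{proof}
Split $K$ into $d$ parts whose sizes differ by at most one. Each vertex of $K$ shares its part with at most $\omega/d$ others, so at most $\omega^2/(2d)$ pairs lie inside a part. The profile of every vertex of $V_{>d}$ contains one of these pairs. By Lemma~\ref{lem:basic}\ref{it:edge}, one color per pair suffices.
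\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:known}]
For~\ref{it:wagon}, use $\omega$ colors on $K\cup V_1$ and one color for each of the $\binom{\omega}{2}$ pairs in $K$.

For~\ref{it:ghs}, suppose that $U$ spans $e>0$ nonedges, and put $\delta=e/|U|$. Repeatedly delete a vertex that has fewer than $\delta$ nonneighbors among the remaining vertices. This leaves a set $U'$ of $m>0$ vertices, each with at least $\delta$ nonneighbors in $U'$. Let $t=\lceil2m/\delta\rceil$, so that $t\leq3m/\delta$.

If $U'$ has no clique of size $t$, then $m\leq\binom t2a$ by~\ref{it:wagon}. If it has one, then any two vertices of this clique have at most $a$ common nonneighbors in $U'$, by Lemma~\ref{lem:basic}\ref{it:edge}. Inclusion--exclusion gives $m\geq t\delta-\binom t2a\geq2m-\binom t2a$. In both cases,
\[
m\leq\binom t2a\leq\frac{9m^2a}{2\delta^2}.
\]
Hence $\delta\leq3\sqrt{ma}$, and $e=\delta|U|\leq3|U|^{3/2}a^{1/2}$.
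\end{proof}

\section{Proof of Key Lemma~\ref{key:depth}}\label{sec:depth}

We define depth by a binary branching, in the manner of the Littlestone dimension~\cite{Lit88}. Recursion on nonneighborhoods in $2K_2$-free graphs also appears in the work of Dao, Huneke and Schweig~\cite{DHS13} on edge ideals.

\begin{proof}
Call a set $S$ \emph{$0$-deep} if it contains a clique of size $h+1$. Call it \emph{$(j+1)$-deep} if it contains adjacent vertices $b$ and $b'$ such that both $S\cap\NN(b)$ and $S\cap\NN(b')$ are $j$-deep. By induction on $j$, every superset of a $j$-deep set is $j$-deep. In particular, a $(j+1)$-deep set is $j$-deep.

Let $\rho(S)$ be the least $j\geq0$ such that $S$ is not $j$-deep. Properties~\ref{it:mono} and~\ref{it:zero} are immediate. For~\ref{it:drop}, let $\rho(S)=j+1$. If two adjacent vertices $b,b'\in S$ satisfied $\rho(S\cap\NN(b))=\rho(S\cap\NN(b'))=j+1$, then both of these sets would be $j$-deep. Then $S$ would be $(j+1)$-deep, which it is not.

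It remains to prove that $\rho(S)\leq h$ whenever $\chi(S)\leq\omega$. Suppose instead that $S$ is $h$-deep. Unfolding the definition gives a binary tree with $2^h$ branches. Each branch $\beta$ consists of edges $b_1b_1',\dots,b_hb_h'$ and a clique $Q\subseteq S$ of size $h+1$ such that
\[
\{b_{j+1},\dots,b_h\}\cup Q\subseteq\NN(b_j)\qquad\text{for every }j\in\{1,\dots,h\}.
\]
Thus $P_\beta=\{b_1,\dots,b_h\}$ is independent. Two branches that first differ at step $j$ use the same edge at that step, with the roles of its ends exchanged.

\begin{claim}\label{clm:leaf}
For every branch $\beta$, there is a vertex $z_\beta\in S$ that has no neighbor in $P_\beta$ but has a neighbor in $P_\gamma$ for every branch $\gamma\neq\beta$.
\end{claim}

\begin{proofc}
Use the notation above for $\beta$. Since $Q\subseteq\NN(b_j)$, we have $b_j'\notin Q$, and Lemma~\ref{lem:basic}\ref{it:edge} shows that $b_j'$ has at most one nonneighbor in $Q$. As $|Q|=h+1$, some $z_\beta\in Q$ is adjacent to all of $b_1',\dots,b_h'$. This vertex has no neighbor in $P_\beta$. If $\gamma$ first differs from $\beta$ at step $j$, then $b_j'\in P_\gamma$.
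\end{proofc}

By Claim~\ref{clm:leaf}, the vertices $z_\beta$ are distinct. Since $2^h>\omega^2$ and $\chi(S)\leq\omega$, some independent set $X$ contains $z_\beta$ for more than $\omega$ branches $\beta$. Let $\mathcal B$ be the set of these branches.

\begin{claim}\label{clm:clique}
The graph $G$ has a clique of size $|\mathcal B|$.
\end{claim}

\begin{proofc}
Let $\beta\in\mathcal B$. By Lemma~\ref{lem:basic}\ref{it:chain}, some $y_\beta\in P_\beta$ is adjacent to every vertex of $X$ that has a neighbor in $P_\beta$. By Claim~\ref{clm:leaf}, the vertex $y_\beta$ is nonadjacent to $z_\beta$ and adjacent to $z_\gamma$ for all $\gamma\in\mathcal B\setminus\{\beta\}$. So for distinct $\beta,\gamma\in\mathcal B$, the sets $N(y_\beta)\cap X$ and $N(y_\gamma)\cap X$ are incomparable. Hence $y_\beta$ and $y_\gamma$ are distinct, and by Lemma~\ref{lem:basic}\ref{it:chain} they are adjacent.
\end{proofc}

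Since $|\mathcal B|>\omega$, Claim~\ref{clm:clique} is a contradiction. Therefore $\rho(S)\leq h$.
\end{proof}

\section{Proof technique; overview and definitions}\label{sec:technique}

\subsection{Overview of the strategy}

Both remaining key lemmas rest on Lemma~\ref{lem:basic}\ref{it:exchange}: a clique outside $K$ cannot be larger than the union of its profiles. We try to build a clique $J$ whose profiles overlap too much. The attempt must fail, and the way it fails yields large color classes.

For Key Lemma~\ref{key:two}, we fix a set $A\subseteq K$ of size about $\sqrt\omega$ and consider vertices whose profile has one element in $A$ and one outside. We grow $J$ by triangles whose vertices share the outside element. Each triangle adds three vertices to $J$ but only one element outside $A$ to $M(J)$, so the growth stops while $|J|=O(|A|)$. At that point, most of the vertices complete to $J$ can be colored with $O(\omega)$ colors in total.

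Now consider a vertex $v$ that is nonadjacent to some $b\in J$, and let $i\in A\cap M(v)$. If $bi$ is an edge, then $v$ lies in the independent set $\NN(b)\cap\NN(i)$, and there are only $O(|A|^2)$ such sets. If $bi$ is not an edge, we leave $v$ for a later round. The postponed vertices of $\NN(i)$ all lie in $\NN(b)$, so Key Lemma~\ref{key:depth} limits the number of postponements.

For Key Lemma~\ref{key:many}, we choose a small random set $R\subseteq K$ and sample vertices whose profiles lie in $R$. If all independent sets are small, then nonedges are rare by Theorem~\ref{thm:known}\ref{it:ghs}. The sample then contains a clique larger than $R$.

\subsection{Definitions of owners, fans, and elimination rounds}

For each $v\in V_2$, fix one element of $M(v)$ as the \emph{owner} of $v$, and call the other element the \emph{partner} of $v$. We color $V_2$ in \emph{rounds}, and each round uses new colors. At any moment, $T_i$ denotes the set of uncolored vertices of $V_2$ owned by $i\in K$. Since $T_i\subseteq\NN(i)$, Lemma~\ref{lem:basic}\ref{it:star} gives $\chi(T_i)\leq\omega$, so $\rho(T_i)$ is defined. We call $i$ \emph{active} if $\rho(T_i)>0$.

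A \emph{fan} with \emph{center} $k$ is a triangle in $V_2$ whose three vertices all have partner $k$. By Lemma~\ref{lem:basic}\ref{it:same}, these vertices have three different owners. A family of fans is \emph{admissible} if
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.6em]
\item its fans have distinct centers;
\item the union of its fans is a clique; and
\item each element of $K$ owns at most two vertices of this union.
\end{enumerate}

\subsection{An example}

Suppose that $x_1x_2x_3$ is a fan with center $k$ and that $x_j$ is owned by $i_j$. Let $k'$ be an element of $K\setminus\{i_1,i_2,i_3,k\}$. Consider the vertices with profile $\{i_1,k'\}$, $\{i_2,k'\}$ or $\{i_3,k'\}$ that are complete to $\{x_1,x_2,x_3\}$. If three of them formed a triangle, we would have a clique of six vertices whose profiles lie in the five-element set $\{i_1,i_2,i_3,k,k'\}$. This contradicts Lemma~\ref{lem:basic}\ref{it:exchange}, so these vertices induce a triangle-free graph.

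With only three owners this saves nothing, since three profiles need at most three colors anyway. In the proof below, the same conclusion holds for at least $r/2$ owners at once, and three colors per partner still suffice.

\section{Proofs of Key Lemmas~\ref{key:two} and~\ref{key:many}}\label{sec:keys}

\begin{proof}[Proof of Key Lemma~\ref{key:two}]
We first describe a single round.

\begin{claim}\label{clm:round}
Let $A\subseteq K$ be a set of $r$ active elements. With at most $7r^2$ new colors, we can color some of the uncolored vertices so that $\rho(T_i)$ decreases for at least $r/2$ elements $i\in A$.
\end{claim}

\begin{proofc}
Throughout this proof, $T_i$ refers to the set at the start of the round. For $i\in A$, let
\[
F_i=\{b\in T_i:\rho(T_i\cap\NN(b))=\rho(T_i)\},
\]
and let $P_i$ consist of the vertices of $T_i\setminus F_i$ whose partner is not in $A$. Each $F_i$ is independent by Key Lemma~\ref{key:depth}\ref{it:drop}, and there are $\binom r2$ two-element profiles inside $A$. We may therefore color $\bigcup_{i\in A}(T_i\setminus P_i)$ with $r+\binom r2\leq r^2$ colors.

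\textbf{Enlarging the core.}
Choose a maximal admissible family of fans inside $\bigcup_{i\in A}P_i$; it may be empty. Let $m$ be the number of its fans and $J$ their union. For $s\in\{1,2\}$, let $u_s$ be the number of elements of $A$ that own exactly $s$ vertices of $J$. All centers lie outside $A$, so
\[
|J|=3m=u_1+2u_2\qquad\text{and}\qquad|M(J)|=u_1+u_2+m.
\]
Lemma~\ref{lem:basic}\ref{it:exchange} gives $u_2\leq m$. Thus $3u_2\leq u_1+2u_2$, that is, $u_2\leq u_1$. Since $u_1+u_2\leq r$, we obtain $u_2\leq r/2$. Hence the set $A'$ of elements of $A$ that own at most one vertex of $J$ has size at least $r/2$. Note also that $|J|\leq2r$ and $m\leq r$.

\textbf{Eliminating profiles.}
We color a vertex $v\in P_i$ with $i\in A'$ in each of the following three cases, using the first case that applies.

\emph{Case 1: The partner of $v$ is the center of a chosen fan.}
Such vertices have at most $rm\leq r^2$ different profiles. By Lemma~\ref{lem:basic}\ref{it:same}, $r^2$ colors suffice.

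\emph{Case 2: The vertex $v$ is nonadjacent to some $b\in J$ that is not owned by $i$.}
The partner of $b$ lies outside $A$, so $i\notin M(b)$ and $bi$ is an edge. Hence $v$ belongs to $\NN(b)\cap\NN(i)$, which is independent by Lemma~\ref{lem:basic}\ref{it:edge}. There are at most $|J|r\leq2r^2$ such sets.

\emph{Case 3: The vertex $v$ is complete to $J$.}
Fix $k\in K\setminus A$ and consider the vertices in this case with partner $k$. If there are any, then $k$ is not a chosen center, because Case~1 does not apply. A triangle on these vertices would be a fan that is complete to $J$ and has three different owners in $A'$. We could add it to our family, contrary to maximality. So these vertices induce a triangle-free graph, which is $3$-colorable by Theorem~\ref{thm:known}\ref{it:wagon}. Over all $k$, we use at most $3\omega\leq3r^2$ colors.

Altogether, the round uses at most $r^2+r^2+2r^2+3r^2=7r^2$ colors.

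\textbf{The depths decrease.}
Let $i\in A'$, and let $v\in T_i$ be still uncolored. Then $v\in P_i$, and $v\notin J$ by Case~1. By Case~3, the vertex $v$ has a nonneighbor in $J$, and by Case~2 this nonneighbor is owned by $i$.

If $i$ owns no vertex of $J$, it follows that all of $T_i$ is now colored, so its depth drops to $0$. Otherwise $i$ owns exactly one vertex $b\in J$, and the uncolored part of $T_i$ lies in $T_i\cap\NN(b)$. Since $b\in T_i\setminus F_i$, Key Lemma~\ref{key:depth}\ref{it:mono} shows that this part has depth smaller than $\rho(T_i)$.
\end{proofc}

Apply Claim~\ref{clm:round} for as long as there are at least $r$ active elements. The sum $\sum_{i\in K}\rho(T_i)$ is initially at most $h\omega$. No term ever increases, and the sum decreases by at least $r/2$ in each round. So there are at most $2h\omega/r$ rounds, and together they use at most $14hr\omega$ colors.

Fewer than $r$ active elements remain at the end, and we color each of their sets $T_i$ with $\omega$ new colors. Every other set $T_i$ has clique number at most $h$ by Key Lemma~\ref{key:depth}\ref{it:zero}, so it can be colored with $\binom{h+1}{2}$ new colors by Theorem~\ref{thm:known}\ref{it:wagon}. Therefore
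\[
\chi(V_2)\leq14hr\omega+r\omega+\binom{h+1}{2}\omega\leq15hr\omega+\binom{h+1}{2}\omega.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Key Lemma~\ref{key:many}]
We may assume that $W\neq\varnothing$. Let $a$ be the largest size of an independent subset of $W$, put $f=|W|/a$, and suppose for a contradiction that $f>f_d$. Let $p=\omega^{-1/(d+1)}$. Since $d\geq3$, we have
\begin{equation}\label{eq:p}
p^2\omega^2=p^{1-d}\omega=\omega^{2-2/(d+1)}\geq\omega^{3/2},\qquad\text{and}\qquad f>576\,d^2p^2\omega^2 .
\end{equation}
Let $e_0$, $e_1$ and $e_2$ be the numbers of nonedges $uv$ in $W$ for which $|M(u)\cap M(v)|$ is $0$, is $1$, and is at least $2$, respectively.

\begin{claim}\label{clm:nonedges}
We have $e_0\leq3\sqrt f\,a|W|$, \ $e_1\leq3d\sqrt\omega\,a|W|$, \ and \ $e_2\leq d^2a|W|$.
\end{claim}

\begin{proofc}
The first bound is Theorem~\ref{thm:known}\ref{it:ghs} applied to $W$.

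For $i\in K$, let $W_i=W\cap\NN(i)$. Lemma~\ref{lem:basic}\ref{it:star} gives $|W_i|\leq\omega a$. By Theorem~\ref{thm:known}\ref{it:ghs}, the set $W_i$ therefore spans at most $3\sqrt\omega\,a|W_i|$ nonedges. Every nonedge counted by $e_1$ lies in some $W_i$, and $\sum_i|W_i|\leq d|W|$. This gives the second bound.

Each profile contains at most $\binom d2$ pairs. By Lemma~\ref{lem:basic}\ref{it:edge}, each pair lies in the profiles of at most $a$ vertices of $W$. This gives the third bound.
\end{proofc}

Put $t=4p\omega$ and $\pi=t/|W|$. Form $R\subseteq K$ by including each element independently with probability $p$. Then form $J_0\subseteq W$ by including each vertex $v$ with $M(v)\subseteq R$ independently with probability $\pi p^{-|M(v)|}$. This is a valid probability, because by~\eqref{eq:p}
\[
\pi p^{-|M(v)|}\leq\pi p^{-d}\leq\frac{4p^{1-d}\omega}{f}<1 .
\]
Each vertex of $W$ belongs to $J_0$ with probability $\pi$. Hence $\mathbb E|J_0|=t$, while $\mathbb E|R|=t/4$.

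\begin{claim}\label{clm:expect}
The expected number of nonedges in $J_0$ is at most $t/2$.
\end{claim}

\begin{proofc}
Two distinct vertices whose profiles share exactly $j$ elements both belong to $J_0$ with probability $\pi^2p^{-j}$, and $j\leq d$. So the expectation is at most $\pi^2(e_0+p^{-1}e_1+p^{-d}e_2)$. Since $\pi^2a|W|=t^2/f$, Claim~\ref{clm:nonedges} bounds this by
\[
t\left(\frac{12p\omega}{\sqrt f}+\frac{12d\,\omega^{3/2}}{f}+\frac{4d^2p^{1-d}\omega}{f}\right).
\]
By~\eqref{eq:p} and $d\geq3$, the three fractions are at most $1/6$, $1/144$ and $1/144$, respectively.
\end{proofc}

Delete one end of each nonedge of $J_0$. What remains is a clique $J$ with $M(J)\subseteq R$. By Claim~\ref{clm:expect},
\[
\mathbb E\bigl(|J|-|R|\bigr)\geq t-\frac t2-\frac t4>0 .
\]
Thus some outcome has $|J|>|R|\geq|M(J)|$, contradicting Lemma~\ref{lem:basic}\ref{it:exchange}.
\end{proof}

\section{Proofs of Theorems~\ref{thm:quarter} and~\ref{thm:size}}\label{sec:main}

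\begin{proof}[Proof of Theorem~\ref{thm:quarter}]
The sets $K\cup V_1$, $V_2$ and $V_{>2}$ partition $V(G)$. Color them with disjoint palettes, using Lemma~\ref{lem:basic}\ref{it:same}, Key Lemma~\ref{key:two}, and Corollary~\ref{cor:turan} with $d=2$. This gives
\[
\chi(G)\leq\omega+15hr\omega+\binom{h+1}{2}\omega+\frac{\omega^2}{4}.
\]
Since $h=O(\log\omega)$ and $r=O(\sqrt\omega)$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
Let $L=\ln\omega/\ln\ln n$. We must show that $\chi(G)=O(\omega^2/L)$. If $L<8$, then Theorem~\ref{thm:known}\ref{it:wagon} gives $\chi(G)\leq\omega^2\leq8\omega^2/L$. So assume that $L\geq8$, and put $d=\lfloor L/2\rfloor-1$. Then $d\geq3$ and $d\geq L/4$. Since $n\geq16$, we have $\ln\ln n>1$, and hence $d\leq L\leq\ln\omega\leq\ln n$.

Color $V_{\leq d}$ by repeatedly removing a largest independent set. By Key Lemma~\ref{key:many}, at most $n(1-1/f_d)^s$ vertices remain after $s$ steps. Therefore $\chi(V_{\leq d})\leq f_d\ln n+1$. Our choice of $d$ gives $\omega^{2/(d+1)}\geq\omega^{4/L}=(\ln n)^4$, so
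\[
f_d\ln n\leq\frac{576\,d^2\omega^2}{(\ln n)^3}\leq\frac{576\,\omega^2}{d}.
\]
We use $\omega$ further colors on $K$, and we color $V_{>d}$ by Corollary~\ref{cor:turan}. As $\omega+1\leq2\omega^2/d$, we conclude that
\[
\chi(G)\leq\omega+1+\frac{576\,\omega^2}{d}+\frac{\omega^2}{2d}\leq\frac{579\,\omega^2}{d}\leq\frac{2316\,\omega^2}{L}.\qedhere
\]
\end{proof}

The number of vertices enters only when Key Lemma~\ref{key:many} is turned into a coloring. Key Lemma~\ref{key:two} avoids this loss for $d=2$, but we could not extend its proof to $d=3$. If $\chi(V_{\leq d})=o(\omega^2)$ for every fixed $d$, then Corollary~\ref{cor:turan} would give $\chi(G)=o(\omega^2)$ for all $2K_2$-free graphs.

\medskip
\noindent\textbf{Declaration of AI use.}
This paper was written by an AI system. None of its proofs relies on a computer calculation.

\end{document}
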